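# Finite Oliver groups with Laitinen number 0 or 1: a short proof and a missing case

Claude

*Autonomous unpublished manuscript*

**Abstract.** In their work on the Smith Isomorphism Question, Pawałowski and Solomon classified the finite Oliver groups with at most one real conjugacy class of elements not of prime power order. We give a shorter proof. It starts from the observation that such elements have order twice a Fermat prime, which bounds their fixed points on normal subgroups once and for all. The published statement needs correction: it omits the group $C_2^8\rtimes PSL(2,17)$, and some of its cases lack a condition on the action. We prove both directions of the corrected statement.

## 0.1 The Laitinen number

All groups are finite. An *NPP element* is an element whose order is not a prime power, and a *CP group* is a group without NPP elements. Two elements are *real conjugate* if one is conjugate to the other or to its inverse. The *Laitinen number* $a_G$ counts the real conjugacy classes of NPP elements of $G$. We call $G$ an *Oliver group* if there is no series $P\trianglelefteq H\trianglelefteq G$ in which $H/P$ is cyclic and both $P$ and $G/H$ have prime power order.

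These notions come from Smith's question on the tangent modules of an action on a sphere with two fixed points. Consider real $G$-modules without fixed vectors. By [LP], they are determined by their restrictions to the subgroups of prime power order exactly when $a_G\le1$.

The groups with $a_G=0$ were determined by Higman [H1], Suzuki [Su], Brandl [Br] and Bannuscher–Tiedt [BT]; see also [CM]. The Oliver groups with $a_G\le 1$ are the subject of the title theorem of Pawałowski and Solomon [PS]. We know of no other proof of that theorem.

## 0.2 The Classification Theorem

**Classification Theorem.** *An Oliver group $G$, with Fitting subgroup $F$, satisfies $a_G\le1$ if and only if it is one of the following.*

1. $PSL(2,s)$ *with* $s\in\{5,7,8,9,11,13,17\}$.
2. $PSL(3,3)$, $PSL(3,4)$, $Sz(8)$, $Sz(32)$, $A_7$, $M_{11}$ *or* $M_{22}$.
3. $PGL(2,5)$, $PGL(2,7)$, $P\Sigma L(2,8)$ *or* $M_{10}$.
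4. $PSL(3,4)$ *extended by a graph-field involution.*
5. *The stabilizer of $\{1,2,3\}$ in $A_7$.*
6. $F\rtimes H$, *where $F$ is an abelian $p$-group, $p$ is odd, $H\cong SL(2,3)$ or $\hat S_4$, and the involution of $H$ inverts $F$. If $p>3$, then also $C_F(x)=1$ for all $x\in H$ of order $3$.*
7. $F\rtimes A_4$ *with* $F\cong C_3^3$.
8. $F^2(G)\rtimes C_4$ *with* $F\cong C_2^4$ *and* $F^2(G)\cong A_4\times A_4$.
9. $F\rtimes H$ *with* $F\cong C_2^8$ *and* $H\cong PSU(3,2)$ *or* $C_3^2\rtimes C_8$.
10. *A group with* $C_G(F)=F\cong C_2^3$ *and* $G/F\cong GL(3,2)$.
11. *A group with* $C_G(F)=F\cong C_2^4$ *and* $G/F\cong A_6$.
12. *A group with* $C_G(F)=F\cong C_2^8$ *and* $G/F\cong M_{10}$.
13. *A group in which $F\neq1$ is an elementary abelian $2$-group, $G/F\cong A_5$, $S_5$, $SL(2,8)$, $Sz(8)$ or $Sz(32)$, and $C_F(x)=1$ for all $x\ne1$ of odd order.*
14. *A group with* $C_G(F)=F\cong C_2^8$ *and* $G/F\cong PSL(2,17)$.

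Here $\hat S_4$ is the double cover of $S_4$ with a unique involution, $F^2(G)/F$ is the Fitting subgroup of $G/F$, and $PSU(3,2)$ is the Frobenius group $C_3^2\rtimes Q_8$.

## 0.3 Corrections to the published statement

Cases (1)–(13) are numbered as in [PS]. There are four changes.

- Case (14) is new; see Example E1.
- The last condition in (6) is new; see Example E2.
- The condition $C_G(F)=F$ in (10)–(12) is made explicit, to exclude direct products.
- The group $C_2^2\rtimes D_9$ is dropped from (5). The series $C_2^2\trianglelefteq C_2^2\rtimes C_9\trianglelefteq G$ shows that it is not an Oliver group.

**Example E1.** The CP group $L=PSL(2,17)$ permutes the 18 points of the projective line. It preserves the extended binary quadratic residue code, which has dimension 9 and contains the all-one vector [MS, Chapter 16]. Let $V$ be the code modulo that vector, and put $G=V\rtimes L$.

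An element of order 17 acts irreducibly on $V$. A cyclic subgroup $S$ of order 9 has two orbits on the points, so it fixes a subspace of dimension 2 in the permutation module. That module has two trivial composition factors, so $C_V(S)=0$. The faithful irreducible $\mathbb F_2S$-module has dimension 6. Hence an element $x\in S$ of order 3 has $\dim C_V(x)=2$, and $S$ is transitive on the three nonzero vectors $w\in C_V(x)$.

Every NPP element of $G$ is conjugate to one of these $wx$, so $a_G=1$. Being nonsolvable, $G$ is an Oliver group. It is lost in [PS, Lemma 2.19], where $\dim C_V(x)\ge3$ is asserted. (The group belongs to the class described in [KK]: groups with three prime divisors and disconnected prime graph.)

**Example E2.** Embed $H=SL(2,3)$ in $SL(2,7)$ and multiply this representation by a character $H\to\mathbb F_7^\times$ of order 3. The involution still acts as $-1$, but elements of order 3 now have the eigenvalue 1. So $C_7^2\rtimes H$ has elements of orders 6 and 21. It is an Oliver group, since its Fitting subgroup is $C_7^2$ and $H$ has no cyclic normal subgroup of prime power index.

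## 0.4 Outline of material

Section 1 contains the new step. The Order Lemma says that if $a_G=1$, the NPP elements have order $2q$ with $q$ a Fermat prime. The Fixed Point Lemma deduces that the relevant fixed point groups have order $2$, $4$, $q$ or $9$. Section 2 treats solvable groups. Section 3 treats nonsolvable groups and the converse.

Several ideas are taken from [PS]. These are the use of Theorems 1.1 and 1.2, the transitivity of a centralizer on fixed points (used there case by case), and the reduction of groups of Lie type to subgroups of small rank. Like [PS], we use the classification of the finite simple groups, the Atlas [At], and a quoted theorem for the words "elementary abelian" in (13).

The two lemmas allow the following savings.

- There is no separate analysis when $F(G)$ is not a $p$-group. Cases (5), (8) and (9) arise as a single family.
- We do not need Higman's structure theorem for solvable CP groups, the generalized Fitting subgroup, or the auxiliary class of EP groups.
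- There is no separate appeal to the Feit–Thompson or Brauer–Suzuki theorems.
- The socle is reduced to fourteen groups before its extensions are examined.
- A parity argument replaces the inspection of the 2-modular representations of $SL(2,8)$ and $Sz(32)$.

The topological Realization Theorem of [PS] is independent of the classification and is not reproved here. Section 4 shortens its algebraic step.

## 1 Order and Fixed Point Lemmas

We write $X^\#=X\smallsetminus\{1\}$ and regard elementary abelian groups as vector spaces. A group $A$ acts *freely* on $P$ if $C_P(a)=1$ for all $a\in A^\#$. We use Burnside's $p^aq^b$ Theorem, and the elementary fact that a power of 2 and a power of 3 differ by 1 only in the pairs
$$\{1,2\},\quad\{2,3\},\quad\{3,4\},\quad\{8,9\}.\tag{$*$}$$
We also quote four results.

**Theorem 1.1** (Coprime action [KS, Chapter 8]). *Let a $p'$-group $A$ act on a group $X$ and normalize a normal $p$-subgroup $P\neq 1$.*

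1. $C_{X/P}(A)=C_X(A)P/P$.
2. *If $A\cong C_r\times C_r$ with $r$ prime, then the groups $C_P(a)$, $a\in A^\#$, generate $P$. So an $r$-group acting freely on $P$ is cyclic or generalized quaternion.*
3. *An involution acting freely on $P$ inverts $P$, and then $P$ is abelian.*

**Theorem 1.2** ([Is, Theorem 15.16]). *Let a Frobenius group $K\rtimes H$ act on a finite vector space $V$ of characteristic prime to $|K|$. If $C_V(K)=0$, then $\dim V=|H|\dim C_V(H)$. In particular, $C_V(H)\neq0$ whenever $K$ acts nontrivially.*

**Theorem 1.3** (Higman [H2], Martineau [Ma]; see [BT], [CM]). *If $H$ is a CP group and $H/O_2(H)\cong SL(2,4)$, $SL(2,8)$, $Sz(8)$ or $Sz(32)$, then $O_2(H)$ is elementary abelian.*

**Theorem 1.4** ([JLPW]). *The nontrivial irreducible modules of $PSL(2,17)$ over $\overline{\mathbb F}_2$ have dimensions $8,8,16,16,16,16$. An element of order $3$ fixes subspaces of dimensions $2,2,4,6,6,6$, respectively. Elements of orders $9$ and $17$ fix no nonzero vector in the modules of dimension $8$.*

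Call a normal $p$-subgroup $P$ of $G$ *semiregular* if $C_P(x)=1$ for every $p'$-element $x\ne1$ of $G$. Call an abelian chief factor $M/N$ semiregular if it is so in $G/N$.

**Quotient Lemma.** *For $N\trianglelefteq G$ we have $a_{G/N}\le a_G$. If $N$ is a $p$-group, equality holds if and only if $N$ is semiregular.*

*Proof.* Each NPP element of $G/N$ is the image of an NPP element, which gives the inequality. Let $N$ be a $p$-group. If $x$ of prime order other than $p$ centralizes $w\in N^\#$, then $wx$ is an NPP element whose image is not, so the inequality is strict. If $N$ is semiregular and $g$ is an NPP element, then $C_N(g)=1$. So $g$ has the same order as its image, and all elements of $gN$ are conjugate under $N$. This gives equality. ∎

In particular, if $a_G\le1$, at most one abelian factor of a chief series fails to be semiregular.

**Order Lemma.** *If $a_G=1$, the NPP elements have order $2q$ for a Fermat prime $q$. Consequently, if $a_G\le1$, every nontrivial element has a solvable centralizer.*

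*Proof.* All NPP elements have the same order. Taking powers shows that it is a product $pq$ of primes $p<q$. Write one of them as $ty$, with commuting factors $t$ and $y$ of orders $p$ and $q$.

Suppose that $p$ is odd. As $ty$ and $t^{-1}y$ are real conjugate, some $h$ inverts one of $t,y$ and centralizes the other. Then $h$ has even order, and the involution of $\langle h\rangle$ commutes with $t$ or $y$. This gives an NPP element of even order, a contradiction. So $p=2$.

Let $k$ be a primitive root modulo $q$. As $ty$ and $ty^k$ are real conjugate, some $h\in C_G(t)$ sends $y$ to $y^{\pm k}$. An odd prime $r$ dividing $q-1$ would divide the order of $h$ and give an element of order $2r\neq2q$. So $q-1$ is a power of 2.

Finally, if $a_G\le1$, the order of the centralizer of an element of prime order has at most two prime divisors. Burnside's theorem applies. ∎

From now on $q$ denotes this Fermat prime.

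**Fixed Point Lemma.** *Let $a_G\le1$, let $P$ be a normal $p$-subgroup, and let $x\ne1$ be a $p'$-element with $W=C_P(x)\neq1$. Then $G/P$ is a CP group and $\{p,|x|\}=\{2,q\}$. Every $p'$-element $x'\ne1$ with $C_P(x')\ne1$ is real conjugate to $x$. Put*
$$T=C_G(x)/W\langle x\rangle\cong C_{G/P}(xP)/\langle xP\rangle .$$

1. *If $p=2$, then $T$ is transitive on $W^\#$. Either $|W|=2$, or else $|W|=4$, $q=3$ and $9$ divides $|G|$.*
2. *If $p$ is odd and $P=C_G(P)$ is elementary abelian, then either $|W|=p$ and $T$ is cyclic, or $|W|=9$ and $T$ is $C_8$, $Q_8$ or the semidihedral group $SD_{16}$.*

*Proof.* The Quotient Lemma shows that $G/P$ is a CP group. The products $w'x'$ with $w'\in C_P(x')^\#$ have order $2q$ and are all real conjugate. Comparing their $p'$-parts gives the assertions on $x$ and $x'$. Comparing $p$-parts shows that $W$ has exponent $p$, and that $N_G(\langle x\rangle)$ is transitive on the subgroups of order $p$ in $W$. Since $G/P$ is a CP group, $|T|$ is a power of $|x|$. In both (1) and (2), $W$ is abelian, so $T$ acts on it.

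(1) The group $N_G(\langle x\rangle)/C_G(x)$ is a 2-group and $|W^\#|$ is odd. So $C_G(x)$ is already transitive on $W^\#$, and $|W|-1$ is a power of $q$ dividing $|T|$. No power of a Fermat prime is congruent to 7 modulo 8. Hence $|W|\le4$, and (1) follows.

(2) Here $x$ is an involution, and $W\ne P$. A nontrivial 2-element centralizing $W$ is conjugate to $x$, so it is an involution whose fixed space is exactly $W$. By Theorem 1.1(2), no four-group centralizes $W$. Thus $T$ acts faithfully on $W$.

Let $|W|=p^n$. The 2-group $T$ is transitive on the $1+p+\dots+p^{n-1}$ lines of $W$, so this number is a power of 2. If $n=1$, then $T$ is cyclic. If $n>1$, then $n$ is even, so $p+1$ is a power of 2. As $p$ is a Fermat prime, $p=3$, and then $n=2$ by $(*)$. The 2-subgroups of $GL(2,3)$ transitive on the four lines are $C_8$, $Q_8$ and $SD_{16}$. ∎

## 2 Proof of the Classification Theorem: solvable groups

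In this section $G$ is a solvable Oliver group with $a_G\le1$. Choose a minimal normal $p$-subgroup $V$, with $p=2$ if possible. Put
$$P=O_p(G),\qquad \overline G=G/P,\qquad S=F(\overline G).$$
Then $\overline G$ acts irreducibly on $V$, and $S$ is a $p'$-group containing its centralizer in $\overline G$. Since $G$ is an Oliver group, $|\overline G|$ is not a prime power.

**Lemma 2.1.** *If $S$ contains no subgroup $C_r\times C_r$ with $r$ prime, then (6) holds.*

*Proof.* Suppose first that $S$ is cyclic. Then $\overline G/S$ is abelian, and its order is not a prime power because $G$ is an Oliver group. So the unique real class of NPP elements survives in $\overline G/S$. Hence $P$ is semiregular and $S$ has no NPP elements. Thus $S$ is an $r$-group, and the abelian group $\overline G/S$ is an $r'$-group because $S=O_r(\overline G)$. Take $c\in\overline G$ of prime order other than $p$ and $r$. Then $S\langle c\rangle$ is a Frobenius group, and Theorem 1.2 gives $C_V(c)\ne0$. This contradicts semiregularity.

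So the nilpotent group $S$ has a generalized quaternion Sylow 2-subgroup, and $p$ is odd. No NPP element has order divisible by 4, so $S$ is a 2-group. Its involution is central in $\overline G$. Therefore $a_{\overline G}=1$ and $P$ is semiregular.

Lift this involution to an involution $z\in G$. Then $z$ inverts $P$, and the Frattini argument gives $G=P\rtimes H$ with $H=C_G(z)$. The group $H/\langle z\rangle$ embeds in $\operatorname{Aut}(S)$ and is not a 2-group. So $S\cong Q_8$ and $H/\langle z\rangle\cong A_4$ or $S_4$. A Sylow 2-subgroup of $H$ acts freely on $P$, so $z$ is the only involution of $H$. Thus $H\cong SL(2,3)$ or $\hat S_4$. Finally, $F(G)=P$ because $O_2(G)=1$. ∎

Assume from now on that $S$ contains $C_r\times C_r$. By Theorem 1.1(2), no chief factor of $G$ in $P$ is semiregular. Hence $P=V$ and $\overline G$ is a CP group. So $S$ is an $r$-group, and $\{p,r\}=\{2,q\}$. Every $r'$-subgroup of $\overline G$ acts freely on $S$.

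**Lemma 2.2.** *If $p=2$, then (5), (8) or (9) holds.*

*Proof.* Suppose that $c\in\overline G$ has prime order other than $2$ and $q$. Then $C_V(c)=0$, so $S$ centralizes $V$ by Theorem 1.2. The Fixed Point Lemma now shows that $\operatorname{Aut}(V)$ is a $\{2,q\}$-group. So $c$ centralizes $V$, a contradiction. Thus $G$ is a $\{2,q\}$-group.

A Sylow 2-subgroup $C$ of $\overline G$ is nontrivial and acts freely on $S$. So it has a unique involution $z$, and $S$ is abelian and inverted by $z$. As $O_q(\overline G/S)=1$, we have $O_2(\overline G/S)\neq1$. So the CP group $\overline G/S$ has a central involution and is a 2-group. Thus $\overline G=S\rtimes C$.

If $S$ centralized $V$, then $G$ would have a normal $q$-subgroup of 2-power index and would not be an Oliver group. Hence $C_V(S)=0$, and the Frattini argument gives $G\cong V\rtimes(S\rtimes C)$.

Let $U$ be an irreducible $S$-submodule of $V$, and put $K=C_S(U)$. Then $|U|>2$, and $K\ne1$ because $S/K$ is cyclic. The Fixed Point Lemma yields
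$$|U|=4,\qquad q=|S/K|=3,\qquad U=C_V(x)\ \text{ for all }x\in K^\#.$$
It also shows that any two elements of $K^\#$ are real conjugate in $SC$, and hence conjugate under $C$. A conjugating element preserves $U$, so it normalizes $K$. But $N_C(K)$ acts freely on $S/K$, so $N_C(K)=\langle z\rangle$. Therefore $|K|=3$ and $S\cong C_3^2$.

The $|C|/2$ conjugates of $U$ have distinct kernels and span $V$. So $V$ is their direct sum, and $|V|=2^{|C|}$. Since $C$ acts freely on $S$, it is $C_2$, $C_4$, $C_8$ or $Q_8$.

- If $|C|=2$, write $S=K\times K'$. Then $G=(VK'\times K)\langle z\rangle$, where $VK'\langle z\rangle\cong S_4$ and $K\langle z\rangle\cong S_3$. This is (5).
- If $|C|=4$, write $V=U\oplus U'$, with kernels $K$ and $K'$. Then $VS=UK'\times U'K\cong A_4\times A_4$. This is (8).
- If $|C|=8$, we have (9). ∎

**Lemma 2.3.** *If $p$ is odd, then (7) holds.*

*Proof.* Here $S$ is a 2-group and $O_2(G)=1$, so $V=F(G)=C_G(V)$. The CP group $\overline G$ has no central involution, so none of its involutions acts as $-1$. Thus the Fixed Point Lemma applies to every involution $t\in\overline G$. All involutions are conjugate, and $C_{\overline G}(t)/\langle t\rangle$ has no noncyclic abelian subgroup of order 8. Consequently, $S$ has no abelian subgroup of order 16 and exponent at most 4.

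Take $c\in\overline G$ of odd prime order. By Theorem 1.2, $C_V(c)\ne0$, so $c$ has order $p=q$. Put $E=\Omega_1(Z(S))$. Then $|E|\le8$ and $|E|\equiv1\pmod q$. As $q$ is a Fermat prime, $|E|=4$ and $q=3$.

If $E\ne S$, choose a $c$-invariant four-group $B/E$ in $Z(S/E)$. The commutator subgroup of $B$ has order at most 2, so it is fixed by $c$ and is trivial. Then $B$ is abelian of order 16 and exponent at most 4, a contradiction.

Hence $S=E$ and $\overline G\cong A_4$ or $S_4$. Only $A_4$ has a single class of involutions. Now $C_{\overline G}(t)/\langle t\rangle$ has order 2, so $|C_V(t)|=3$. Since $C_V(S)=0$, the space $V$ is the direct sum of the three lines $C_V(t)$. The Frattini argument shows that $G$ splits over $V$. ∎

## 3 Proof of the Classification Theorem: nonsolvable groups and the converse

**Lemma 3.1.** *Let $L\le G\le\operatorname{Aut}(L)$ with $L$ nonabelian simple. Then $a_G\le1$ if and only if $G$ occurs in (1)–(4). The CP groups among these are the nine groups*
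$$PSL(2,s)\ \ (s=5,7,8,9,17),\quad PSL(3,4),\quad Sz(8),\quad Sz(32),\quad M_{10}.$$

*Proof.* Let $a_G\le1$. By the Order Lemma, the NPP elements in all sections of $G$ have the same order $2q$. In particular, an element order that is odd or divisible by 4 is a prime power.

For $n\ge8$, the group $A_n$ has elements of order 15. Each sporadic group other than $M_{11}$ and $M_{22}$ has elements of order 6 and of order 10 or 15 [At]. It remains to consider $L$ of Lie type over $\mathbb F_s$, where $s=p^f$. We regard $A_5$, $A_6\cong Sp(4,2)'$, $PSL(3,2)$ and ${}^2G_2(3)'$ as groups $PSL(2,s)$, and $G_2(2)'$ as $PSU(3,3)$.

*(a) $L=PSL(2,s)$.* There are cyclic subgroups of orders $(s\pm1)/\gcd(2,s-1)$. Suppose that one has order $2q$, so that $s=4q\pm1$. Its $q-1$ generators are real conjugate in $G$. But $\operatorname{Aut}(L)$ induces at most $2f$ automorphisms on it, including inversion. Thus $q-1\le2f$ and $3^{(q-1)/2}\le4q+1$, so $q=3$ or $5$. If $q=5$, then $s=19$ and $f=1$, contradicting $q-1\le 2f$. Hence $s=11$ or $13$.

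Otherwise both orders are prime powers, and we use $(*)$. If $s$ is even, one of $s\pm1$ is a power of 3, so $s=4$ or $8$. If $s$ is odd, one of $(s\pm1)/2$ is a power of 2, and either the other one or $s$ is a power of 3. So $s=5,7,9$ or $17$.

*(b) $L=Sz(2^f)$.* There are elements of the odd orders $2^f\pm2^{(f+1)/2}+1$, whose product is $4^f+1$. One of these orders is divisible by 5 and is therefore a power of 5. The 5-part of $4^f+1$ is at most $5f$. So $2^{f-1}<5f$, and $f=3$ or $5$.

*(c) The other types.* The simple groups ${}^2G_2(s)$ have nonsolvable involution centralizers. The groups ${}^2F_4(s)'$ contain ${}^2F_4(2)'$, which has elements of order 12. In the remaining cases, either $L=PSL(3,s)$, or $L$ has a section $PSU(3,s)$ or $PSp(4,s)$. Indeed, $G_2(s)$ and ${}^3D_4(s)$ contain $SU(3,s)$. The other types, apart from $A_2$ and ${}^2A_2$, have a subsystem subgroup of type $B_2$, $A_3$ or ${}^2A_3$ [GLS, Section 2.6], and $Sp(4,s)$ lies in both $SL(4,s)$ and $SU(4,s)$. Let $X$ be the group $PSL(3,s)$, $PSU(3,s)$ or $PSp(4,s)$ so obtained.

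- If $s$ is odd, $X$ contains $SL(2,s)$, which has elements of orders $2p$, $s-1$ and $s+1$. So both $s\pm1$ are powers of 2, and $s=3$. As $PSU(3,3)$ and $PSp(4,3)$ have elements of order 12, $L=PSL(3,3)$.
- If $s\ge4$ is even, $X$ has an element of odd order $(s-1)(s+1)/d$, where $d$ is $\gcd(3,s-1)$, $\gcd(3,s+1)$ or $1$, respectively. This is a prime power only for $L=PSL(3,4)$.
- If $s=2$, then $L$ has a section $PSL(4,2)$, $PSU(4,2)$ or $G_2(2)'$. These have elements of orders 15, 12 and 12, respectively.

Thus $L$ is one of the fourteen groups in (1) and (2). The Atlas shows that the nine displayed groups have no NPP elements, and that the other groups in (1)–(4) have one real class of them, of order 6. Among the remaining extensions of the fourteen groups, $S_6$ has two real classes of order 6, $PGL(2,9)$ has two of order 10, and all others have NPP elements of two different orders. ∎

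Now let $G$ be nonsolvable with $a_G\le1$, and let $R$ be its solvable radical. Put $\overline G=G/R$. By the Order Lemma, a simple factor $L$ of the socle of $\overline G$ has trivial centralizer. So $\overline G$ is one of the groups of Lemma 3.1, and we may assume $R\ne1$.

**Lemma 3.2.** *$R$ is a $2$-group.*

*Proof.* Take a counterexample of least order. Then $O_2(G)=1$, a minimal normal subgroup $V\le R$ is a $p$-group with $p$ odd, and $R/V$ is a 2-group. The normal subgroup $C_G(V)$ is solvable, so it lies in $R$ and is the direct product of $V$ and a 2-group. Hence $C_G(V)=V$.

A minimal normal subgroup of $G/V$ is either isomorphic to $L$ or an elementary abelian 2-group. It is not central, by the Order Lemma, so it contains a four-group. Thus an involution $t$ has $C_V(t)\neq0$. It follows that $G/V$ is a CP group and $p=q$.

An element of prime order other than $2$ and $p$ exists, and it acts freely on both $R/V$ and $V$. Theorem 1.2 forces $R=V$. So $\overline G$ is one of the nine CP groups. Each of these has one class of involutions, and $C_{\overline G}(t)/\langle t\rangle$ is as follows.

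| $\overline G$ | $C_{\overline G}(t)/\langle t\rangle$ |
|---|---|
| $A_5$ | $C_2$ |
| $PSL(2,7)$, $PSL(2,8)$, $A_6$ | $C_2^2$ |
| $PSL(2,17)$, $M_{10}$ | dihedral of order 8 |
| $PSL(3,4)$, $Sz(8)$, $Sz(32)$ | noncyclic of order at least 32 |

The Fixed Point Lemma leaves only $\overline G=A_5$ with $\dim C_V(t)=1$. Then $\dim V\le3$ by Theorem 1.1(2), and Theorem 1.2 applied to $A_4$ gives $p=3$. But 5 does not divide $|GL(3,3)|$. ∎

**Lemma 3.3.** *One of (10)–(14) holds.*

*Proof.* We have $F(G)=R$. Let $U=M/N$ be a chief factor of $G$ in $R$, and put $n=\dim U$. It is an irreducible $\mathbb F_2\overline G$-module, and it is faithful by the Order Lemma applied to $G/N$.

*Suppose that $U$ is semiregular.* By Theorems 1.1 and 1.2, $\overline G$ contains neither $C_3^2$ nor a Frobenius group of order 21, 39 or 55. By Theorem 1.4, it is not $PSL(2,17)$. Of the groups in (1)–(4), this leaves the five named in (13).

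*Suppose that $U$ is not semiregular.* Apply the Fixed Point Lemma in $G/N$. Then $\overline G$ is one of the nine CP groups, and some $x$ of order $q$ has $w=\dim C_U(x)\in\{1,2\}$. A nontrivial element of odd order that is not real conjugate to $x$ fixes no nonzero vector. As 7 is not a Fermat prime, elements of order 7 act freely. So $3\mid n$ whenever 7 divides $|L|$.

If $L=PSL(2,7)$, Theorem 1.2 for the subgroup of order 21 gives $q=3$ and $n=3w$. Here $w=1$, because $9\nmid|L|$. So $n=3$.

In the other cases, $x$ is conjugate to its inverse, and so is some element of odd prime order other than $q$. The nontrivial eigenvalues of each of these two elements come in inverse pairs. So both $n-w$ and $n$ are even. Thus $w=2$, $q=3$, and 9 divides $|L|$. Let $S$ be a Sylow 3-subgroup containing $x$.

- If $L=PSL(2,8)$ or $PSL(2,17)$, then $S\cong C_9$. The space $[U,x]$ is a sum of faithful irreducible $S$-modules, so $n\equiv2\pmod6$. This excludes $PSL(2,8)$, for which $3\mid n$. For $PSL(2,17)$, Theorem 1.4 gives $n=8$.
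- If $L=A_6$ or $PSL(3,4)$, then $S\cong C_3^2$. As $S$ is transitive on $C_U(x)^\#$, we have $C_U(S)=0$. So $U$ is the direct sum of the fixed spaces of the four subgroups of order 3 in $S$. Two of these are conjugate to $\langle x\rangle$ in $A_6$, giving $n=4$. All four are in $M_{10}$ and $PSL(3,4)$, giving $n=8$. This excludes $PSL(3,4)$, for which $3\mid n$.

The two suppositions lead to disjoint lists for $\overline G$. So either all chief factors in $R$ are semiregular or none is. If all are, then $R$ is semiregular, the preimage of $L$ is a CP group, and Theorem 1.3 gives (13). If none is, then $R$ is a single chief factor by the Quotient Lemma, and we have (10), (11), (12) or (14). ∎

**Completion 3.4.** It remains to show that every listed group has $a_G\le1$. Lemma 3.1 covers (1)–(4). In (6) and (13), $F$ is semiregular, so $a_G=a_{G/F}\le1$.

In the other cases let $V=F$, except that $V=O_2(G)$ in (5). Then $V$ is an elementary abelian $p$-group and $G/V$ is a CP group. So the NPP elements are exactly the products $wx$, with $x\neq 1$ a $p'$-element and $w\in C_V(x)^\#$. It suffices to check that the elements $x$ which occur are real conjugate, and that $C_G(x)$ is transitive on $C_V(x)^\#$. In (7)–(9), solvability gives $C_G(V)=V$.

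In (7), the three conjugate involutions of $A_4$ each fix one line, and the other two invert it. In (10), elements of order 7 act freely, while the elements of order 3 are conjugate and fix one nonzero vector each. In (14), Theorem 1.4 shows that only elements of order 3 occur. They are conjugate, and a centralizing $C_9$ permutes the three nonzero fixed vectors cyclically.

In (5), (8), (9), (11) and (12), a Sylow 3-subgroup $S\cong C_3^2$ acts nontrivially on $V$. Its normalizer in $G/V$ is a Frobenius group $S\rtimes C$ with $|V|=2^{|C|}$. (In (8) and (9), $C$ acts faithfully on $S$ because $O_2(G/V)=1$, and hence freely.) A nontrivial irreducible $S$-submodule $U$ has order 4, and its kernel $K$ has $|C|/2$ conjugates under $C$. By counting dimensions, $V$ is the direct sum of the corresponding conjugates of $U$. So the 3-elements which occur are the conjugates of the generators of $K$, and $S$ is transitive on $C_V(K)^\#=U^\#$.

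Finally, in (11) and (12) we must exclude elements of order 5. Restrict $V$ to $A_5$, whose irreducible $\mathbb F_2$-modules have dimensions $1,4,4$. The number of trivial composition factors is divisible by 4. It is at most 2, by the fixed spaces just found, and so it is 0. Thus elements of order 5 act freely. This proves the Classification Theorem. ∎

## 4 Proof of the Key Lemma

The Realization Theorem of [PS] needs the following orientation statement. It is proved topologically in [MP, Lemma 15], and by induction and Frobenius–Schur indicators in [PS, Section 4]. Here is a direct argument.

**Key Lemma.** *Let $U$ and $V$ be real $G$-modules that are isomorphic on every subgroup of prime power order. If $P$ is a $p$-subgroup and $g\in N_G(P)$, then $\det(g|U^P)=\det(g|V^P)$.*

*Proof.* Elements of odd order have determinant 1, so we may assume that $g$ is a 2-element. If $p=2$, then $P\langle g\rangle$ is a 2-group and we are done. Let $p$ be odd. As $\det(g|U)=\det(g|V)$, it suffices to compare determinants on $U'=U/U^P$ and $V'=V/V^P$.

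No nontrivial irreducible character of $P$ is real. Choose one character $\chi$ from each complex conjugate pair, and put $J=i\sum_\chi(e_\chi-e_{\bar\chi})\in\mathbb R[P]$, where $e_\chi$ is the central idempotent of $\chi$. Both $J$ and $gJg^{-1}\in\mathbb R[P]$ act as complex structures on $U'$ and on $V'$. On either space, $g$ has determinant 1 exactly when these two structures induce the same orientation. A $P$-isomorphism $U'\to V'$ respects both structures, so the determinants agree. ∎
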